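\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[a4paper, centering]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\hA}{\widehat{\boldsymbol{A}}}
\newcommand{\DM}{\mathcal{DM}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\hh}{\mathcal{H}^{N-1}}
\newcommand{\LLN}{\mathcal{L}^N}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\mathop{\hbox{\vrule height 7pt width .5pt depth 0pt
\vrule height .5pt width 6pt depth 0pt}}\nolimits}
\newcommand{\pscal}[2]{\left\langle #1,\, #2\right\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
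\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\begin{document}
\title[Anzellotti's pairing as a scalar product]
{Anzellotti's pairing as a scalar product\\ and the Gauss--Green formula for measure fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every bounded divergence-measure field $\A$ has a Borel
representative $\hA$, independent of $u$, such that $(\A,Du)=\hA\cdot Du$
for every $BV$ function $u$ for which the pairing is defined.
The representative is obtained by averaging over many scales, and we
determine exactly which averages of mollifications approximate the pairing
in total variation. For unbounded and measure-valued fields we bound
$(\A,Du)-\hA\cdot Du$ by the weak-$L^1$ tail of the maximal function of $\A$.
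This gives a Gauss--Green formula for $BV$ functions and sets of finite
perimeter under a sharp weak-type condition.
\end{abstract}

\maketitle

\section{Introduction}

The pairing introduced by Anzellotti in \cite{Anz} is a substitute for the
scalar product between a vector field $\A$, known only up to Lebesgue null
sets, and the derivative of a $BV$ function $u$, which may be concentrated on
such a set. It underlies the Gauss--Green formulas for weakly differentiable
fields on sets of finite perimeter
(see \cite{ChTo,Silh,ChToZi,ComiPayne,CD}).
In this paper we prove that the pairing is a true scalar product, once $\A$
has been suitably defined at every point, and we extend the Gauss--Green
formula of Crasta and De Cicco \cite{CD} from bounded fields to fields which
are only measures.

\smallskip
We first recall the setting. Let $\A$ be a bounded field whose divergence is
a Radon measure, and let $u$ be a $BV$ function whose precise representative
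$u^*$ is summable with respect to $|\Div\A|$. Then
\[
(\A,Du):=\Div(u\A)-u^*\Div\A
\]
is a measure with a bounded density $\theta(\A,Du,\cdot)$ with respect to
$|Du|$ (see \cite{Anz,ChenFrid,CD}). Chen and Frid \cite{ChenFrid} identified
its absolutely continuous part. Crasta and De Cicco
\cite[Theorems~3.3 and~4.12]{CD} expressed the jump part through the weak
normal traces of $\A$, and proved that
\begin{equation}\label{f:CD}
(\A,Du)^c=\widetilde{\A}\cdot D^cu
\qquad\text{provided that}\quad |D^cu|(S_{\A})=0,
\end{equation}
where $\widetilde\A$ is the approximate limit of $\A$ and $S_{\A}$ is the set
where it does not exist. Without this assumption, Comi, Crasta, De Cicco and
Malusa \cite{CCDM} described $\theta(\A,Du,x)$ by means of the normal traces
on the level sets of $u$. Building on \cite{Anz2} and \cite{Silh}, they also
wrote it as a limit of integrals over cylinders or half balls oriented along
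$\theta_u(x)$, where $Du=\theta_u|Du|$. (See \cite{CDM,CDM2} for other
choices of the representative of $u$ and for nonlinear pairings.) In these
formulas the domain of integration and the exceptional set depend on $u$.
They do not tell whether $\theta(\A,Du,x)$ is a linear function of
$\theta_u(x)$, that is, whether one vector field represents the pairing for
all $u$.

For unbounded fields the normal trace need not be a measure. It is one under
suitable conditions of $L^1$ type on the averages of the field near the
boundary, along a sequence of radii; see \cite{DMM,Silh,Schu,CIT} and the
recent comparison by Irving and Sharif \cite{IS}. The pointwise formulas of
\cite{DMM,Schu} use the limit of a fixed sequence of mollifications, and are
therefore confined to ``almost all'' surfaces, even when the field is bounded.
Comi, De Cicco and Scilla \cite{CDS} defined the pairing for measure fields,
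and proved Gauss--Green formulas assuming that the pairings involved are
measures.

\medskip
We now present our results. Let $\A$ be a vector measure whose divergence is
a measure, and let $M\A$ be its local maximal function. In
Section~\ref{s:rep} we consider the logarithmic averages
\[
L_\eps\A(x):=\frac{1}{N\omega_N|\log\eps|}
\int_{\{\eps<|y-x|<R\}}\frac{d\A(y)}{|y-x|^N}\,.
\]
They need not converge as $\eps\to0$, and we define $\hA(x)$ as the center of
the smallest ball containing their cluster points. We prove that on
\emph{every} rectifiable hypersurface their normal component converges at
almost every point where $M\A$ is finite (Theorem~\ref{t:conv}).

In Section~\ref{s:pair} we deduce that, for bounded $\A$ and with no further
assumption,
\begin{equation}\label{f:intro1}
(\A,Du)=\hA\cdot Du,
\qquad
\Tr^\pm(\A,\Sigma)=\hA\cdot\nu_\Sigma\pm\tfrac12\,j_{\A},
\end{equation}
for every $u$ as above and every oriented rectifiable set $\Sigma$. Here
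$j_{\A}$ is the $(N-1)$-dimensional density of $\Div\A$. Since
$\hA=\widetilde\A$ outside $S_{\A}$, this removes the hypothesis from
\eqref{f:CD}. It is a special case of the estimate
\begin{equation}\label{f:intro2}
\big|(\A,Du)-\hA\cdot Du\big|(U)\le
C_N\liminf_{t\to\infty}\,t\,|Du|\big(U\cap\{M\A>t\}\big),
\end{equation}
which holds for all measure fields, as soon as the two terms on the left are
defined (Theorem~\ref{t:pair}).

In Section~\ref{s:approx} we show that averaging over many scales cannot be
avoided. A sequence of convex combinations of mollifications approximates
all pairings of bounded fields in total variation if and only if the largest
weight given to a dyadic range of radii tends to zero
(Theorem~\ref{t:approx}). In particular, no sequence of ordinary
mollifications has this property. Moreover, the usual precise representative
of a bounded divergence-free field may exist $|Du|$-almost nowhere.

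In Section~\ref{s:GG} we prove, for a measure field $\A$ and a set $E$ of
finite perimeter with interior normal $\nu_E$, the formula
\[
\int_{E^1}u^*\,d\Div\A+\int_{E^1}\hA\cdot dDu
=-\int_{\partial^*E}u^+\big(\hA\cdot\nu_E+\tfrac12 j_{\A}\big)\,d\hh
\]
and its analogue on $E^1\cup\partial^*E$ (Theorem~\ref{t:GG}). Apart from the
conditions which give a meaning to \eqref{f:intro2} for $u$ and $\chi_E$, we
only need that $\{M\A>t\}$ has measure $o(1/t)$ with respect to
$|Du|\res E^1+|D\chi_E|$, along some sequence $t\to\infty$. For bounded fields
this is automatic, so that \cite[Theorem~5.1]{CD} is included. The condition
is sharp in the sense that $o(1/t)$ cannot be replaced by $O(1/t)$, even for
divergence-free fields in $L^p$ with $p<\infty$ arbitrarily large. We do not
claim that it is necessary, nor that it contains the criteria along a single
sequence of radii quoted above.

\smallskip
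Some of the ideas we use come from other areas. Logarithmic averages of
blow-ups appear in the work of Bedford and Fisher \cite{BF}, and their
invariance properties in that of M\"orters and Preiss \cite{MoPr}. The
approximation by dyadic martingales in Lemma~\ref{l:inv} is in the spirit of
Makarov \cite{Mak}. Regularizing away from a sublevel set of the maximal
function is the idea of Lipschitz truncation \cite{AF}, and the condition
$o(1/t)$ is familiar from the $A$-integral \cite{Ale}. We also mention two
antecedents of \eqref{f:intro1}. A bounded divergence-free field in the plane
is the rotated gradient of a Lipschitz function, and in this case the
existence of a representative is essentially contained in the chain rule of
Maleva and Preiss \cite{MaPr}. Under the continuum hypothesis, De Pauw
\cite{DP} gave a non-constructive representation of functionals on $SBV$ by
$\hh$-measurable fields.

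\section{Preliminaries}

Throughout, $N\ge2$, $\Omega\subset\R^N$ is open, $\omega_k$ is the volume of
the unit ball of $\R^k$, and $C_N$ denotes constants depending only on $N$.
We write $d_G:=\dist(\cdot,G)$. We fix the standard mollifier $\rho$, equal to
$c\exp(-1/(1-|z|^2))$ in $B_1$ and to zero elsewhere, and we set
$\rho_r(z):=r^{-N}\rho(z/r)$.

\subsection{$BV$ functions and sets of finite perimeter}
The facts collected here can be found in \cite[Chapter~3]{AFP}.
For $u\in BV_\loc(\Omega)$ we denote by $S_u$ the approximate discontinuity
set and by $J_u$ the jump set, and we write $Du=\theta_u|Du|$. The set
$S_u\setminus J_u$ is $\hh$-negligible. At each point outside it the one-sided
limits $u^\pm$ are defined (they coincide outside $S_u$), and
$\rho_r*u\to u^*:=(u^++u^-)/2$.

For a set $E$ of finite perimeter, $E^1$ and $E^0$ are the sets of points of
density $1$ and $0$, $\partial^eE=S_{\chi_E}$ is the complement of their
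union, $\partial^*E\subset J_{\chi_E}$ is the reduced boundary and $\nu_E$ is
the \emph{interior} normal. Thus $D\chi_E=\nu_E\,\hh\res\partial^*E$ and
$\hh(\partial^eE\setminus\partial^*E)=0$. The relative isoperimetric
inequality and the lower semicontinuity of the perimeter give, respectively,
\begin{equation}\label{f:dens}
\limsup_{r\to0}\frac{|D\chi_E|(B_r(x))}{r^{N-1}}>0\ \text{ on }\partial^eE,
\qquad
\liminf_{r\to0}\frac{|D\chi_E|(B_r(x))}{r^{N-1}}\ge\omega_{N-1}
\ \text{ on }J_{\chi_E}.
\end{equation}
On $\partial^*E$ we denote by $u^+$ and $u^-$ the interior and exterior traces
of $u$. Then $Du\res\partial^*E=(u^+-u^-)\nu_E\,\hh\res\partial^*E$ and, if
$u$ is bounded,
\begin{equation}\label{f:prod}
D(u\chi_E)=Du\res E^1+u^+\nu_E\,\hh\res\partial^*E .
\end{equation}

By the coarea formula, $|Du|=\int_\R|D\chi_{\{u>s\}}|\,ds$, and for a.e.\ $s$
we have $\theta_u=\nu_{\{u>s\}}$ at $\hh$-a.e.\ point of $\partial^*\{u>s\}$.
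Let $T_k(s):=\max\{-k,\min\{s,k\}\}$ and $u_k:=T_k(u)$. Then
\begin{equation}\label{f:trunc}
Du_k=g_k\,Du\ \text{ with }\ 0\le g_k\uparrow1\ \ |Du|\text{-a.e.},
\qquad |u_k^*|\le|u^*|,\quad u_k^*\to u^*,
\end{equation}
the last two properties being valid outside $S_u\setminus J_u$. The first
property follows from the coarea formula, and the inequality holds because
$T_k$ is odd and $1$-Lipschitz.

\subsection{Blow-ups and maximal functions}
We identify a locally summable function $f$ with the measure $f\LLN$. The
blow-ups $f_{x,r}$ of a scalar or vector Radon measure $f$ are defined by
\[
\pscal{f_{x,r}}{\varphi}:=r^{-N}\int\varphi\Big(\frac{y-x}{r}\Big)\,df(y).
\]
Let $\sigma$ be a signed Radon measure, and let $\beta$ be the density of its
absolutely continuous part with respect to $|D\chi_E|$. By the theorems of
Besicovitch and De Giorgi \cite[Theorems~2.22 and~3.59]{AFP}, for
$\hh$-a.e.\ $x\in\partial^*E$ we have, as $r\to0$,
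\begin{equation}\label{f:blow}
r\,\sigma_{x,r}\stackrel{*}{\rightharpoonup}\beta(x)\,\hh\res\nu_E(x)^\perp,
\qquad
\frac{\sigma(B_r(x))}{\omega_{N-1}r^{N-1}}\to\beta(x).
\end{equation}

Let $R(x):=\min\{1,\frac12\dist(x,\partial\Omega)\}$. For a Radon measure in
$\Omega$ and for a finite measure in $\R^N$ we set, respectively,
\[
Mf(x):=\sup_{0<r<R(x)}\frac{|f|(B_r(x))}{\omega_Nr^N},
\qquad
\MM f(x):=\sup_{r>0}\frac{|f|(B_r(x))}{\omega_Nr^N}.
\]
Both functions are lower semicontinuous. If $U\Subset\Omega$ is open,
$\varphi\in C_c^\infty(U)$ and $|\varphi|\le1$, then
\begin{equation}\label{f:loc}
\{\MM(\varphi f)>t\}\subset U\cap\{Mf>t\}\qquad\text{for all large }t,
\end{equation}
because a ball on which the average of $|\varphi f|$ exceeds $t$ meets
$\spt\varphi$ and has radius $O(t^{-1/N})$.

\subsection{Divergence-measure fields, traces and pairing}
We denote by $\DM_\loc(\Omega)$ the space of $\R^N$-valued Radon measures $\A$
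in $\Omega$ such that $\Div\A$ is a Radon measure. We write
$\DM^\infty_\loc(\Omega)$ for the subspace of locally bounded fields, and
$\DM_c(\R^N)$ for that of compactly supported fields in $\R^N$. Note that
$\Div(\A_{x,r})=r(\Div\A)_{x,r}$. We set
\[
j_{\A}(x):=\lim_{r\to0}\frac{\Div\A(B_r(x))}{\omega_{N-1}r^{N-1}}
\]
where the limit exists and is finite, and $j_{\A}(x):=0$ elsewhere.

If $\A\in\DM^\infty_\loc(\Omega)$, then $|\Div\A|\ll\hh$
(see \cite[Proposition~3.1]{ChenFrid}), and $\A$ has weak normal traces
$\Tr^\pm(\A,\Sigma)$ on every countably $\hh$-rectifiable set $\Sigma$ with
orientation $\nu_\Sigma$ (see \cite[Section~3]{ACM}; we use the signs of
\cite{CD}). If $D\Subset\Omega$ is open and of class $C^1$, and $\partial D$
is oriented by $\nu_D$, then
\begin{equation}\label{f:trace}
\int_D\varphi\,d\Div\A+\int_D\A\cdot\nabla\varphi\,dx
=-\int_{\partial D}\varphi\,\Tr^+(\A,\partial D)\,d\hh,
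\qquad\varphi\in C_c^\infty(\Omega).
\end{equation}
Up to a negligible set, $\Sigma$ is a countable union of pieces of such
boundaries on which $\nu_\Sigma=\nu_D$, and on each piece
$\Tr^+(\A,\Sigma)=\Tr^+(\A,\partial D)$. Moreover,
$\Tr^+(\A,\Sigma)-\Tr^-(\A,\Sigma)$ is the density of $\Div\A\res\Sigma$
with respect to $\hh\res\Sigma$, which is $j_{\A}$ by \eqref{f:blow}.

Let now $\A\in\DM_\loc(\Omega)$ and $u\in BV_\loc(\Omega)$ satisfy
\begin{equation}\label{f:A1}
(|\A|+|\Div\A|)(S_u\setminus J_u)=0,
\qquad u^*\in L^1_\loc(\Omega,|\A|+|\Div\A|).
\end{equation}
Following \cite{Anz,ChenFrid,CDS}, the pairing is the distribution
\begin{equation}\label{f:pairing}
\pscal{(\A,Du)}{\varphi}:=-\int u^*\varphi\,d\Div\A-\int u^*\nabla\varphi\cdot d\A
=-\int u^*\,d\Div(\varphi\A).
\end{equation}
For locally bounded $\A$, condition \eqref{f:A1} reduces to the assumption
$u^*\in L^1_\loc(\Omega,|\Div\A|)$ made in \cite{CD}.

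\section{The logarithmic representative}\label{s:rep}

Let $\A\in\DM_\loc(\Omega)$. For $x\in\Omega$ and $0<\eps<R(x)$ we set
\[
L_\eps\A(x):=\frac{1}{N\omega_N|\log\eps|}
\int_{\{\eps<|y-x|<R(x)\}}\frac{d\A(y)}{|y-x|^N}.
\]
Replacing $R(x)$ by a smaller radius does not affect the cluster points as
$\eps\to0$. Since $\int_0^\infty\rho_r(z)\,\frac{dr}{r}=(N\omega_N)^{-1}|z|^{-N}$,
the kernel $\int_\eps^R\rho_r(z)\,\frac{dr}r$ differs from this function by at
most $C_NR^{-N}$ for $\eps<|z|<R$. It is at most $C_N\eps^{-N}$ for
$|z|\le\eps$, and it vanishes for $|z|\ge R$. Hence
\begin{equation}\label{f:kernel}
\Big|L_\eps\A(x)-\frac1{|\log\eps|}\int_\eps^{R(x)}\rho_r*\A(x)\,\frac{dr}{r}\Big|
\le\frac{C_N\,M\A(x)}{|\log\eps|}.
\end{equation}
In particular, if $M\A(x)<\infty$, then $L_\eps\A(x)$ stays bounded as
$\eps\to0$, and the set $K(x)$ of its cluster points is nonempty and compact.

\begin{definition}
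If $M\A(x)<\infty$, we denote by $\hA(x)$ the unique minimizer of the
strictly convex and coercive function
\[
p\mapsto\Phi(x,p):=\limsup_{\eps\to0}|L_\eps\A(x)-p|^2=\max_{q\in K(x)}|q-p|^2 .
\]
Otherwise we set $\hA(x):=0$. We call $\hA$ the logarithmic representative
of $\A$.
\end{definition}

\begin{lemma}\label{l:basic}
The field $\hA$ is Borel. At every point $x$ with $M\A(x)<\infty$ the
following hold.
\begin{itemize}
\item[(i)] $\hA(x)$ lies in the convex hull of $K(x)$. Hence, if
$L_\eps\A(x)\cdot\nu$ converges for some $\nu\in\R^N$, its limit is
$\hA(x)\cdot\nu$. Moreover $|\hA(x)|\le C_NM\A(x)$, and
$|\hA(x)|\le\|\A\|_{L^\infty(U)}$ if $\A$ is bounded in a neighborhood $U$ of $x$.
\item[(ii)] If $\rho_r*\A(x)\to p$ as $r\to0$, then $\hA(x)=p$. This is the
case if the averages of $\A$ on $B_r(x)$ converge to $p$. In particular,
$\hA=\widetilde\A$ outside $S_{\A}$ when $\A\in L^1_\loc$.
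\item[(iii)] $\widehat{\varphi\A}(x)=\varphi(x)\hA(x)$ for every
$\varphi\in C^\infty_c(\Omega)$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{f:kernel}, in the definition of $\Phi$ we may replace $L_\eps\A(x)$
by a continuous function of $(\eps,x)$, and then take $\eps$ rational. So
$\Phi$ is Borel in $x$ and continuous in $p$. For $F\subset\R^N$ compact,
$\hA(x)\in F$ if and only if $\inf_F\Phi(x,\cdot)=\inf_{\R^N}\Phi(x,\cdot)$,
and both infima can be taken over countable sets. Thus $\hA$ is Borel.

Projecting $p$ on the convex hull of $K(x)$ does not increase $\Phi(x,p)$,
which gives (i). Property (ii) follows from \eqref{f:kernel} and from the fact
that $\rho_r*\A(x)$ is a mean of the averages of $\A$ on the balls $B_s(x)$,
$s<r$. Finally, $M\A(x)<\infty$ implies
$\int_{B_{R(x)}(x)}|y-x|^{1-N}d|\A|(y)<\infty$. Therefore
$L_\eps(\varphi\A)(x)-\varphi(x)L_\eps\A(x)\to0$, and (iii) follows.
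\end{proof}

We shall also need more general averages. By a \emph{mean} we understand a
Borel probability measure $m$ on $(0,1]$. For measures in $\R^N$ we write
\[
\A_m(x):=\int\rho_r*\A(x)\,dm(r),\qquad f_{x,m}:=\int f_{x,r}\,dm(r)
\]
at the points where the maximal function is finite, and we set
\[
\kappa(m):=\sup_{k\ge0}m(I_k),\qquad I_k:=(2^{-k-1},2^{-k}].
\]
If $\kappa(m_n)\to0$, then $m_n([r_0,1])\to0$ for every $r_0>0$. Consequently
\begin{equation}\label{f:regular}
\int h\,dm_n\to\lim_{r\to0}h(r)
\end{equation}
for every bounded Borel function $h$ having a limit at $0$. The logarithmic
mean $\ell_\eps:=|\log\eps|^{-1}\chi_{(\eps,1)}(r)\,\frac{dr}{r}$ satisfies
$\kappa(\ell_\eps)\le\log2/|\log\eps|$.

\begin{theorem}\label{t:conv}
Let $\A\in\DM_\loc(\Omega)$, let $\Sigma\subset\Omega$ be an oriented countably
$\hh$-rectifiable set, and let $u\in BV_\loc(\Omega)$. Then, as $\eps\to0$,
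\begin{align}
L_\eps\A\cdot\nu_\Sigma&\to\hA\cdot\nu_\Sigma
&&\hh\text{-a.e.\ in }\Sigma\cap\{M\A<\infty\},\label{f:convS}\\
L_\eps\A\cdot\theta_u&\to\hA\cdot\theta_u
&&|Du|\text{-a.e.\ in }\{M\A<\infty\}.\label{f:convu}
\end{align}
If $\A\in\DM_c(\R^N)$, the same conclusions hold with $\A_{m_n}$ in place of
$L_\eps\A$, for every sequence of means such that $\sum_n\kappa(m_n)<\infty$.
\end{theorem}

\begin{remark}
One cannot ask that the tangential components converge too, even with another
regularization. Let $F\subset\R$ and its complement have positive measure in
every interval, and let $\A(x_1,x_2):=(0,\chi_F(x_1))$, so that $\Div\A=0$.
Suppose that uniformly bounded continuous fields $\B_n$ converge to $\A$ in
$L^1_\loc$, and converge $\mathcal H^1$-a.e.\ on every vertical line. Then the
continuous functions $x_1\mapsto\int_0^1\B_n\cdot e_2\,dx_2$ converge
everywhere, to a function equal to $\chi_F$ almost everywhere. Such a function
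has no continuity point, which contradicts Baire's theorem.
\end{remark}

The proof rests on two lemmas. The first is a law of large numbers for
blow-ups, in which the divergence plays no role.

\begin{lemma}\label{l:inv}
Let $f$ be a finite signed measure in $\R^N$, and let $G$ be a compact subset
of a $C^1$ hypersurface $\Sigma$ such that $\MM f\le t$ on $G$. Let
$\sum_n\kappa(m_n)<\infty$. Then, for $\hh$-a.e.\ $x\in G$, every local
weak${}^*$ cluster point of $(f_{x,m_n})_n$ is invariant under the translations
parallel to the tangent plane of $\Sigma$ at $x$.
\end{lemma}

\begin{proof}
Splitting $G$ and rotating, we may assume that $\Sigma$ is the image of
$\Gamma(\xi):=(\xi,g(\xi))$, with $g\in C^1_c(\R^{N-1})$. Fix
$\varphi\in C_c^\infty(\R^N)$ and $i\le N-1$. We claim that
\begin{equation}\label{f:claim}
\pscal{f_{\Gamma(\xi),m_n}}{\nabla\varphi\cdot\partial_i\Gamma(\xi)}\to0
\qquad\text{for a.e.\ }\xi\in\Gamma^{-1}(G).
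\end{equation}
Applied to all $i$ and to a countable dense family of test functions, this
shows that the tangential derivatives of every cluster point vanish, as
required. Below, $C$ may depend on $N$, $t$, $G$, $g$ and $\varphi$.

For $r\in(0,1]$ let $\eta_r:=\rho_r*\chi_{\{d_G<2r\}}$, which equals $1$ near
$G$ and vanishes where $d_G\ge3r$. Define
\[
H_r(x):=r\,\eta_r(x)\pscal{f_{x,r}}{\varphi},
\qquad X_r:=\partial_i(H_r\circ\Gamma).
\]
If $d_G(x)\le3r$, then $|f|(B_{sr}(x))\le t\,\omega_N(s+3)^Nr^N$ for all $s>0$.
It follows that
\begin{equation}\label{f:H}
|D^jH_r|\le Cr^{1-j}\quad\text{in }\R^N,\qquad j=0,1,2.
\end{equation}
In particular the functions $X_r$ are uniformly bounded, and they are
supported in a fixed bounded set. For $\xi\in\Gamma^{-1}(G)$ we have
$X_r(\xi)=-\langle f_{\Gamma(\xi),r},\nabla\varphi\cdot\partial_i\Gamma(\xi)\rangle$.
So it suffices to prove that $\int X_r\,dm_n(r)\to0$ a.e.\ in $\R^{N-1}$.

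For $k\in\mathbb Z$ let $P_k$ be the operator which averages a function over
the dyadic cubes of $\R^{N-1}$ of side $2^{-k}$. Fix an integer $p\ge1$, and
set
\[
Y_r:=(P_{k+p}-P_{k-p})X_r\qquad\text{for }r\in I_k .
\]
Since $X_r$ is a partial derivative,
$|P_{k-p}X_r|\le2\cdot2^{k-p}\|H_r\|_\infty\le C2^{-p}$. Let $\varpi$ be a
nondecreasing modulus of continuity of $\nabla g$. By \eqref{f:H}, the
oscillation of $X_r=(\nabla H_r\circ\Gamma)\cdot\partial_i\Gamma$ on a cube of
side $2^{-k-p}$ is at most $C2^{-p}+C\varpi(\sqrt N\,2^{-p})$. Therefore
\begin{equation}\label{f:XY}
\sup_{0<r\le1}\|X_r-Y_r\|_\infty\le\tau_p,
\qquad\text{where }\tau_p\to0\text{ as }p\to\infty.
\end{equation}
The $P_k$ are increasing orthogonal projections in $L^2(\R^{N-1})$. Hence
$\|Y_r\|_2\le C$, and $Y_r$ is orthogonal to $Y_s$ if $r\in I_k$, $s\in I_l$ and
$|k-l|\ge2p$. For every mean $m$ we get
\[
\Big\|\int Y_r\,dm(r)\Big\|_2^2\le C\sum_{|k-l|<2p}m(I_k)\,m(I_l)\le4Cp\,\kappa(m).
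\]
Thus $\sum_n|\int Y_r\,dm_n|^2$ is summable on $\R^{N-1}$, and
$\int Y_r\,dm_n\to0$ almost everywhere. By \eqref{f:XY},
$\limsup_n|\int X_r\,dm_n|\le\tau_p$ almost everywhere. Letting $p\to\infty$ we
obtain \eqref{f:claim}.
\end{proof}

The second lemma concerns a mollification with variable radius. Given a
nonempty closed set $G\subset\R^N$, $r\in(0,1]$ and $v\in BV(\R^N)$, we set
\[
\delta_r:=\rho_{r/2}*\max\{r,d_G/2\},
\qquad Q_rv(x):=(\rho_{\delta_r(x)}*v)(x).
\]
The function $\delta_r$ is smooth and $\frac12$-Lipschitz, and
\begin{equation}\label{f:delta}
\delta_r\ge r,\qquad|\delta_r-\max\{r,d_G/2\}|\le r/4,\qquad
\delta_r=r\ \text{ in }\{d_G<3r/2\}.
\end{equation}
In particular $Q_rv$ is smooth, $Q_rv=\rho_r*v$ on $G$, and
$Q_rv(x)\to(\rho_{d_G(x)/2}*v)(x)$ as $r\to0$ for every $x\notin G$.

\begin{lemma}\label{l:Q}
Let $\A$ be a finite $\R^N$-valued measure with $\MM\A\le t$ on $G$. Then
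\begin{gather}
\int|\nabla Q_rv|\,d|\A|\le C_N\,t\,|Dv|(\R^N),\label{f:Q1}\\
\Big|\int\nabla Q_rv\cdot d\A-\int_G(\rho_r*\A)\cdot dDv\Big|
\le C_N\,t\,|Dv|(\R^N\setminus G).\label{f:Q2}
\end{gather}
\end{lemma}

\begin{proof}
Write $\delta=\delta_r$. Differentiating $\int v(x+\delta(x)z)\rho(z)\,dz$ we
find $\nabla Q_rv(x)=\int W(x,y)\,dDv(y)$, where
\[
W(x,y):=\rho_{\delta(x)}(y-x)\Big[I+\nabla\delta(x)\otimes\frac{y-x}{\delta(x)}\Big].
\]
If $W(x,y)\ne0$, then $|x-y|<\delta(x)$, so that
$\frac12\delta(x)\le\delta(y)\le\frac32\delta(x)$. Thus $W(\cdot,y)$ is bounded by
$C_N\delta(y)^{-N}$ and vanishes outside $B_{2\delta(y)}(y)$. Since
$d_G\le3\delta$ by \eqref{f:delta}, this ball lies in a ball of radius
$5\delta(y)$ centered on $G$. Therefore
\begin{equation}\label{f:W}
\int|W(x,y)|\,d|\A|(x)\le C_N\,t\qquad\text{for every }y\in\R^N,
\end{equation}
and \eqref{f:Q1} follows from Fubini's theorem.

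If $y\in G$ and $|x-y|<\delta(x)$, then \eqref{f:delta} gives
$|x-y|<\max\{r,|x-y|/2\}+r/4$. Hence $|x-y|<5r/4$, and $\delta=r$ near $x$. As
$\delta\ge r$ everywhere, we conclude that $W(x,y)=\rho_r(y-x)I$ for all
$x\in\R^N$ and $y\in G$. Together with \eqref{f:W} for $y\notin G$, this proves
\eqref{f:Q2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:conv}]
By the coarea formula, the assertions about $u$ follow from those about
$\Sigma$. Multiplying by a cut-off function, we may assume that
$\A\in\DM_c(\R^N)$ and $\Omega=\R^N$. It is then enough to prove the
convergence almost everywhere on the compact set
\[
G:=\partial D\cap\{\MM\A\le t\},
\]
where $D$ is a bounded open set of class $C^1$, $t>0$ and $G\neq\emptyset$.

\smallskip\noindent\textsl{Step 1: the candidate limit.}
The functions $w_r:=Q_r\chi_D$ take values in $[0,1]$. As $r\to0$ they converge
everywhere to the function $w$ equal to $1/2$ on $G$ and to
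$(\rho_{d_G(x)/2}*\chi_D)(x)$ at $x\notin G$. By \eqref{f:Q1} the measures
$\Div(w_r\A)=w_r\Div\A+\nabla w_r\cdot\A$ have uniformly bounded mass, so
$\Div(w\A)$ is a finite measure. Let $\beta$ be the density of its absolutely
continuous part with respect to $\hh\res\partial D$. We shall prove that, if
$\sum_n\kappa(m_n)<\infty$, then
\begin{equation}\label{f:limit}
\A_{m_n}\cdot\nu_D\to\beta-\tfrac12j_{\A}\qquad\hh\text{-a.e.\ in }G.
\end{equation}
Observe that the right-hand side does not depend on $(m_n)$.

\smallskip\noindent\textsl{Step 2: blow-up.}
Almost every $x\in G$ has the following properties:
\begin{itemize}
\item[(a)] $G$ has density $1$ at $x$ with respect to $\hh\res\partial D$;
\item[(b)] \eqref{f:blow} holds at $x$ for the measures $\Div\A$ and $\Div(w\A)$;
\item[(c)] the conclusion of Lemma~\ref{l:inv} holds at $x$ for $|\A|$ and for
the components of $\A$.
\end{itemize}
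Fix such a point, and let $\nu:=\nu_D(x)$, $\Pi:=\nu^\perp$ and
$\Pi^\pm:=\{\pm z\cdot\nu>0\}$. By (a), both $d_G(x+rz)/r$ and
$d_{\partial D}(x+rz)/r$ converge to $|z\cdot\nu|$ as $r\to0$, locally
uniformly in $z$. Consequently, on each compact subset of $\R^N\setminus\Pi$,
\begin{equation}\label{f:w}
w(x+rz)=\chi_{\Pi^+}(z)\qquad\text{for all small }r.
\end{equation}

We have $|\A|_{x,r}(B_s)\le t\,\omega_Ns^N$ for all $r,s>0$. From any
subsequence we can therefore extract a further one along which, locally
weakly${}^*$,
\[
\A_{x,m_n}\stackrel{*}{\rightharpoonup}\B,\qquad
(w\A)_{x,m_n}\stackrel{*}{\rightharpoonup}\B',\qquad
|\A|_{x,m_n}\stackrel{*}{\rightharpoonup}b,
\]
with $|\B|\le b$ and $|\B'|\le b$. By (c), $\B$ and $b$ are invariant under
the translations in $\Pi$. Thus $b(B_s(z))\le t\,\omega_Ns^N$ for all
$z\in\Pi$ and $s>0$, which forces $b(\Pi)=0$. From \eqref{f:w} and
\eqref{f:regular} we deduce that $\B'=\B\res\Pi^+$ and
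$\B-\B'=\B\res\Pi^-$. By (b) and \eqref{f:regular},
\[
\Div(\B\res\Pi^+)=\beta(x)\,\hh\res\Pi,\qquad
\Div(\B\res\Pi^-)=(j_{\A}(x)-\beta(x))\,\hh\res\Pi .
\]
The tangential derivatives of $\B\res\Pi^\pm$ vanish, so the left-hand sides
are equal to $\partial_\nu((\B\cdot\nu)\res\Pi^\pm)$. Hence the measure
$(\B\cdot\nu-\beta(x)\LLN)\res\Pi^+$ has zero gradient in $\R^N$. Since it
vanishes in $\Pi^-$, it is zero. Arguing in the same way on the other side,
we get
\[
\B\cdot\nu=\beta(x)\,\LLN\res\Pi^++(\beta(x)-j_{\A}(x))\,\LLN\res\Pi^- .
\]
Along our subsequence, therefore,
$\A_{m_n}(x)\cdot\nu=\langle\A_{x,m_n}\cdot\nu,\rho\rangle\to\beta(x)-\frac12j_{\A}(x)$.
The limit does not depend on the subsequence, and \eqref{f:limit} is proved.

\smallskip\noindent\textsl{Step 3: conclusion.}
Let $\eps_n:=2^{-n^2}$. Then $\kappa(\ell_{\eps_n})=n^{-2}$, so \eqref{f:limit}
applies to $m_n=\ell_{\eps_n}$. If $\eps_{n+1}\le\eps\le\eps_n$, the total
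variation of $\ell_\eps-\ell_{\eps_n}$ is at most $2(1-n^2/(n+1)^2)$, while
$|\rho_r*\A|\le C_Nt$ on $G$. Using \eqref{f:kernel}, we conclude that
$L_\eps\A\cdot\nu_D\to\beta-\frac12j_{\A}$ a.e.\ in $G$ as $\eps\to0$. By
Lemma~\ref{l:basic}(i) this limit equals $\hA\cdot\nu_D$. This proves
\eqref{f:convS} and, by \eqref{f:limit}, the last assertion of the theorem.
\end{proof}

\section{Representation of the pairing}\label{s:pair}

Given $\A\in\DM_\loc(\Omega)$, we say that $u\in BV_\loc(\Omega)$ is
\emph{admissible} if \eqref{f:A1} holds and
$\hA\cdot\theta_u\in L^1_\loc(\Omega,|Du|)$. This only means that the
distribution $(\A,Du)$ and the measure $\hA\cdot Du:=(\hA\cdot\theta_u)|Du|$
are both defined. For a positive measure $\sigma$ in $\Omega$ we set
\[
\Lambda_{\A}(\sigma):=\liminf_{t\to\infty}\,t\,\sigma(\{M\A>t\}).
\]

\begin{theorem}\label{t:pair}
Let $\A\in\DM_\loc(\Omega)$, let $u\in BV_\loc(\Omega)$ be admissible, and let
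$U\Subset\Omega$ be open. If $\Lambda_{\A}(|Du|\res U)<\infty$, then $(\A,Du)$ is
a finite measure in $U$, and
\[
\big|(\A,Du)-\hA\cdot Du\big|(U)\le C_N\,\Lambda_{\A}(|Du|\res U).
\]
In particular, if $\Lambda_{\A}(|Du|\res U)=0$, then $(\A,Du)=\hA\cdot Du$ in $U$.
\end{theorem}

\begin{corollary}[Bounded fields]\label{c:bdd}
Let $\A\in\DM^\infty_\loc(\Omega)$.
\begin{itemize}
\item[(i)] For every $u\in BV_\loc(\Omega)$ with
$u^*\in L^1_\loc(\Omega,|\Div\A|)$ we have $(\A,Du)=\hA\cdot Du$. In
particular $(\A,Du)^c=\hA\cdot D^cu$ and, for $|Du|$-a.e.\ $x$,
\[
\theta(\A,Du,x)=\lim_{\eps\to0}\frac1{N\omega_N|\log\eps|}
\int_{\{\eps<|y-x|<R(x)\}}\frac{\A(y)\cdot\theta_u(x)}{|y-x|^N}\,dy .
\]
\item[(ii)] For every oriented countably $\hh$-rectifiable set
$\Sigma\subset\Omega$,
\[
\Tr^\pm(\A,\Sigma)=\hA\cdot\nu_\Sigma\pm\tfrac12j_{\A}
\qquad\hh\text{-a.e.\ in }\Sigma.
\]
\end{itemize}
\end{corollary}

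\begin{remark}
In the weak formulation of the $1$-Laplacian, the quotient $Du/|Du|$ is
replaced by a field with $\|\A\|_\infty\le1$ and $(\A,Du)=|Du|$. Since
$|\hA|\le1$, Corollary~\ref{c:bdd} shows that the last condition is equivalent
to the pointwise identity $\hA=dDu/d|Du|$, $|Du|$-almost everywhere.
\end{remark}

\begin{example}[The tail term is needed]\label{e:sharp}
Let $N=2$ and $1\le p<\infty$, and choose $d\in(0,1)$ with $(1-d)(p-1)<1$. Let
$Z\subset[0,1]$ be the symmetric self-similar Cantor set of dimension $d$, with
its natural probability measure $\gamma$. Thus $\gamma(I)\le C|I|^d$ for every
interval $I$, and $\mathcal L^1(\{d_Z<s\})\le Cs^{1-d}$ for $s\le1$. Let
$\eta\in C_c^\infty(-1,1)$ be nonnegative with unit integral, and set
\[
F(s):=\gamma((-\infty,s]),\qquad
\psi(x):=\int F(x_1+x_2z)\,\eta(z)\,dz,\qquad
\A:=(-\partial_2\psi,\partial_1\psi).
\]
The function $\psi$ is continuous, it is smooth for $x_2\ne0$, and
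$\psi(\cdot,0)=F$. Moreover
\begin{equation}\label{f:ex}
|\A(x)|\le C|x_2|^{-1}\gamma\big([x_1-|x_2|,x_1+|x_2|]\big).
\end{equation}
Hence $|\A|\le C|x_2|^{d-1}$ and $\int|\A|\,dx_1\le C$. It follows that
$\A\in L^p_\loc$ and $\Div\A=0$.

Let $u:=\chi_{\{x_2>0\}}$. If $x=(x_1,0)$ and $s:=d_Z(x_1)>0$, then by
\eqref{f:ex} $\A$ vanishes in $B_{s/2}(x)$, and $|\A|(B_r(x))\le Cr^{1+d}$ for
all $r$. So $\hA(x)=0$ and $M\A(x)\le Cs^{d-1}$. Therefore $u$ is admissible,
$\hA\cdot Du=0$, and $t\,|Du|(\{M\A>t\})\le C$ for large $t$. On the other hand,
\[
\pscal{(\A,Du)}{\varphi}
=\lim_{h\downarrow0}\int\varphi(x_1,h)\,\partial_1\psi(x_1,h)\,dx_1
=\int\varphi(x_1,0)\,d\gamma(x_1).
\]
Thus $(\A,Du)$ is a nonzero measure, singular with respect to $|Du|$, and no
vector field represents it. Adding dummy variables gives the same example in
every dimension.
\end{example}

Both Theorem~\ref{t:pair} and the Gauss--Green formula will be deduced from
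the next estimate.

\begin{proposition}\label{p:main}
Let $\A\in\DM_c(\R^N)$ and $v\in BV(\R^N)\cap L^\infty(\R^N)$. Assume that
$v^*:=\lim_{r\to0}\rho_r*v$ exists $|\Div\A|$-a.e.\ and that
$\hA\cdot\theta_v\in L^1(\R^N,|Dv|)$. Then
\[
\Big|\int v^*\,d\Div\A+\int\hA\cdot dDv\Big|
\le C_N\liminf_{t\to\infty}\,t\,|Dv|(\{\MM\A>t\}).
\]
\end{proposition}

\begin{proof}
For $t>0$ the set $G_t:=\{\MM\A\le t\}$ is closed and nonempty. Let $Q_r$ be
the corresponding mollification. Since $Q_rv$ is smooth and $\A$ has compact
support, \eqref{f:Q2} gives
\begin{equation}\label{f:m1}
\Big|\int Q_rv\,d\Div\A+\int_{G_t}(\rho_r*\A)\cdot dDv\Big|
\le C_N\,t\,|Dv|(\{\MM\A>t\}).
\end{equation}
As $r\to0$, $Q_rv$ converges boundedly and $|\Div\A|$-a.e.\ to the function
$v_t$ equal to $v^*$ on $G_t$ and to $(\rho_{d_{G_t}(x)/2}*v)(x)$ at
$x\notin G_t$. We integrate in $r$ with respect to means $m_n$ with
$\sum_n\kappa(m_n)<\infty$, and we let $n\to\infty$. For the first term of
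\eqref{f:m1} we use \eqref{f:regular}. For the second we use
Theorem~\ref{t:conv} and the bound $|\A_{m_n}|\le C_Nt$ on $G_t$. We obtain
\begin{equation}\label{f:m2}
\Big|\int v_t\,d\Div\A+\int_{G_t}\hA\cdot dDv\Big|
\le C_N\,t\,|Dv|(\{\MM\A>t\}).
\end{equation}
By the Hardy--Littlewood inequality,
$\omega_Nd_{G_t}(x)^N\le\LLN(\R^N\setminus G_t)\le C_N|\A|(\R^N)/t$ for every
$x$. Hence $v_t\to v^*$ boundedly and $|\Div\A|$-a.e.\ as $t\to\infty$.
Moreover, the sets $G_t$ increase to $\{M\A<\infty\}$, outside which $\hA=0$.
The conclusion follows from \eqref{f:m2} by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pair}]
Let $\varphi\in C_c^\infty(U)$ with $|\varphi|\le1$, and let
$\zeta\in C_c^\infty(\Omega)$ be equal to $1$ in $U$. Since
$\Lambda_{\A}(|Du|\res U)$ is finite, $M\A<\infty$ holds $|Du|$-a.e.\ in $U$.
By Lemma~\ref{l:basic}, $\widehat{\varphi\A}=\varphi\hA$ holds $|Du|$-a.e.\ in
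$U$, while $\widehat{\varphi\A}=0$ outside $\spt\varphi$. Thanks to
\eqref{f:A1} we can apply Proposition~\ref{p:main} to the field $\varphi\A$
and to $v=\zeta u_k$. Using \eqref{f:trunc} and \eqref{f:loc} we find
\[
\Big|\int u_k^*\,d\Div(\varphi\A)+\int\varphi\,g_k\,\hA\cdot dDu\Big|
\le C_N\,\Lambda_{\A}(|Du|\res U).
\]
By dominated convergence and \eqref{f:pairing}, the left-hand side tends to
$|\langle(\A,Du)-\hA\cdot Du,\varphi\rangle|$ as $k\to\infty$. It remains to take
the supremum over $\varphi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:bdd}]
Here $M\A$ and $\hA$ are locally bounded, so (i) follows from
Theorem~\ref{t:pair} and \eqref{f:convu}. Let $D\Subset\Omega$ be open and of
class $C^1$. Since $\Div\A\res\partial D=j_{\A}\,\hh\res\partial D$, part (i)
with $u=\chi_D$ reads
\[
-\int_D\varphi\,d\Div\A-\frac12\int_{\partial D}\varphi\,j_{\A}\,d\hh
-\int_D\A\cdot\nabla\varphi\,dx=\int_{\partial D}\varphi\,\hA\cdot\nu_D\,d\hh .
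\]
Comparing with \eqref{f:trace} we get (ii) for $\Tr^+$. The formula for $\Tr^-$
follows from $\Tr^+-\Tr^-=j_{\A}$.
\end{proof}

We close the section by showing that bounds on $M\A$ prevent $\A$ and $\Div\A$
from charging negligible parts of a boundary. In particular, all the
hypotheses of Theorem~\ref{t:pair} hold if $u$ is bounded and $M\A$ is summable
with respect to $|Du|$.

\begin{proposition}\label{p:adm}
Let $\A\in\DM_\loc(\Omega)$.
\begin{itemize}
\item[(i)] If $u\in BV_\loc(\Omega)\cap L^\infty_\loc(\Omega)$ and
$M\A\in L^1_\loc(\Omega,|Du|)$, then $u$ is admissible and
$(\A,Du)=\hA\cdot Du$.
\item[(ii)] If $E\Subset\Omega$ has finite perimeter and
$\Lambda_{\A}(|D\chi_E|)=0$, then $|\Div\A|\res J_{\chi_E}\ll\hh$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\mu:=\Div\A$, and let $\lambda$ be either $|\A|$ or $|\mu|$. We claim that
there is a dimensional constant $c_N$ such that, for $\lambda$-a.e.\ $x$ and all
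sufficiently small $r$ (depending on $x$),
\begin{equation}\label{f:growth}
\lambda(B_r(x))\le c_N\,r^{N-1}\inf_{B_r(x)}M\A .
\end{equation}
For small $r$ and $y\in B_r(x)$ we have
$|\A|(B_{2r}(x))\le\omega_N(3r)^NM\A(y)$, which settles the case $\lambda=|\A|$.
For $|\mu|$-a.e.\ $x$ there is a sign such that
$\pm\mu(B_s(x))\ge\frac12|\mu|(B_s(x))$ for all small $s$. Let
$\zeta\in C_c^\infty(B_{2r}(x))$ be radially nonincreasing, with $\zeta=1$ in
$B_r(x)$ and $|\nabla\zeta|\le2/r$. Integrating over the superlevel sets of
$\zeta$ we get
\[
\frac12|\mu|(B_r(x))\le\Big|\int\zeta\,d\mu\Big|\le\frac2r\,|\A|(B_{2r}(x)),
\]
and the claim follows.

\smallskip
(i) Let $U\Subset\Omega$ be open. By the coarea formula there is a countable
dense set of levels $s$ such that $E_s:=\{u>s\}$ has finite perimeter in $U$
and $\sigma_s:=M\A\,|D\chi_{E_s}|\res U$ is a finite measure. By
\eqref{f:growth} and \eqref{f:dens},
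\[
\limsup_{r\to0}\frac{\sigma_s(B_r(x))}{\lambda(B_r(x))}>0
\qquad\text{for $\lambda$-a.e.\ }x\in U\cap\partial^eE_s .
\]
The Besicovitch differentiation theorem then gives
$\lambda\res(U\cap\partial^eE_s)\ll\sigma_s\ll\hh$. Since $u$ is bounded in $U$,
it has an approximate limit at every point of $U$ at which each of these sets
$E_s$ has density $0$ or $1$. Hence $\lambda\res(U\cap S_u)\ll\hh$, and
\eqref{f:A1} follows. Finally, $|\hA|\le C_NM\A$, and the summability of $M\A$
implies $\Lambda_{\A}(|Du|\res U)=0$. So Theorem~\ref{t:pair} applies.

\smallskip
(ii) Let $Z\subset J_{\chi_E}$ be a Borel set with $\hh(Z)=0$, and fix an open
set $U$ with $E\Subset U\Subset\Omega$. For $|\mu|$-a.e.\ $x\in Z$ we have
$|D\chi_E|(B_r(x))/|\mu|(B_r(x))\to0$, and so $r^{1-N}|\mu|(B_r(x))\to\infty$ by
\eqref{f:dens}. Given $r_0>0$, let $Z_0$ be the set of these points $x$ for
which $B_{5r_0}(x)\subset U$ and, for every $r\le r_0$, both
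\eqref{f:growth} with $\lambda=|\mu|$ and
$|D\chi_E|(B_r(x))\ge\frac12\omega_{N-1}r^{N-1}$ hold. As $r_0\downarrow0$
these sets exhaust $|\mu|$-almost all of $Z$, so it suffices to show that $Z_0$
is $|\mu|$-negligible.

Let $t$ be so large that $c_N\,t\,r_0^{N-1}\ge|\mu|(U)$. For $x\in Z_0$, the set
of radii $r\le r_0$ with $|\mu|(B_r(x))>c_N\,t\,r^{N-1}$ is not empty. Choose in
it a radius $r$ larger than one fifth of its supremum. Then
$B_r(x)\subset\{M\A>t\}$ by \eqref{f:growth}, and
\[
|\mu|(B_{5r}(x))\le c_N\,t\,(5r)^{N-1}\le C_N\,t\,|D\chi_E|(B_r(x)).
\]
By Vitali's covering lemma, the outer $|\mu|$-measure of $Z_0$ is at most
$C_N\,t\,|D\chi_E|(\{M\A>t\})$. The lower limit of this quantity as
$t\to\infty$ is zero.
\end{proof}

\section{Approximation by smooth fields}\label{s:approx}

In this section the fields are locally bounded and, the questions being local,
$\Omega=\R^N$. The weak${}^*$ approximation of the pairing by means of smooth
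fields is considered in \cite[Proposition~4.15]{CD}, under the hypothesis in
\eqref{f:CD}. We characterize the means for which the approximation holds in
total variation, without that hypothesis.

\begin{theorem}\label{t:approx}
For a sequence of means $(m_n)$ the following are equivalent:
\begin{itemize}
\item[(i)] $\kappa(m_n)\to0$;
\item[(ii)] for every $\A\in\DM^\infty_\loc(\R^N)$, every $u\in BV_\loc(\R^N)$
with $u^*\in L^1_\loc(\R^N,|\Div\A|)$ and every compact set $K$,
\[
\big|\A_{m_n}\cdot Du-(\A,Du)\big|(K)\to0 .
\]
\end{itemize}
In particular, the convergence in {\rm(ii)} holds for the smooth fields
$\A_{\ell_\eps}$ as $\eps\to0$.
\end{theorem}

The necessity of (i) is shown by a single pair $\A$, $u$.

\begin{proposition}\label{p:counter}
There exist a bounded divergence-free field $\A$ in $\R^N$, a bounded function
$u\in BV_\loc(\R^N)$ with $Du=D^cu\ne0$, a compact set $K$ and $c>0$ such that
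$(\A,Du)=0$ and
\begin{equation}\label{f:lower}
|\A_m\cdot Du|(K)\ge c\,\kappa(m)\qquad\text{for every mean }m.
\end{equation}
Moreover, for $|Du|$-a.e.\ $x$, neither $(\rho_r*\A)(x)\cdot\theta_u(x)$ nor the
average of $\A\cdot\theta_u(x)$ on $B_r(x)$ has a limit as $r\to0$.
\end{proposition}

\begin{proof}
Let $Z$ be the middle-third Cantor set, and let $u(x):=F(x_2)$, where $F$ is
the Cantor--Vitali function. Thus $\theta_u=e_2$, and $|Du|$ is the product of
the Cantor measure in $x_2$ and of the Lebesgue measure in the other variables.
For $k\ge1$ let $V_k$ be the union of the $2^{k-1}$ gaps of $Z$ of length
$3^{-k}$. Choose $\eta_k\in C_c^\infty(V_k)$ with $0\le\eta_k\le1$,
$|\eta_k'|\le C3^k$, and $\eta_k=1$ on the middle third of each of these gaps.
For an integer $q\ge3$ to be fixed, set $a_k:=3^{k-q}$ and
\[
\A(x):=\sum_{k\ge1}\Big(-a_k^{-1}\sin(a_kx_1)\,\eta_k'(x_2)\,e_1
+\cos(a_kx_1)\,\eta_k(x_2)\,e_2\Big).
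\]
The terms are smooth, divergence-free and uniformly bounded, and they have
disjoint supports. Moreover $u$ is locally constant near the support of each of
them. Hence $\A$ is bounded, $\Div\A=0$ and $(\A,Du)=\Div(u\A)=0$.

Fix $x_2\in Z$. Since $\rho$ is even in $z_1$,
\begin{equation}\label{f:series}
(\rho_r*\A)(x)\cdot e_2=\sum_{k\ge1}c_k(r)\cos(a_kx_1),\quad
c_k(r):=\int\rho(z)\cos(a_krz_1)\,\eta_k(x_2+rz_2)\,dz,
\end{equation}
and $\sum_k|c_k(r)|\le1$. Let $r\in\Delta_l:=(3^{-l-1},3^{-l}]$, with $l\ge0$.
We use three estimates.
\begin{itemize}
\item[(a)] If $k\le l+q$, then $a_kr\le1$, and so $c_k(r)\ge0$.
\item[(b)] $c_{l+3}(r)\ge c_0$, where $c_0>0$ depends only on $N$. Indeed, $x_2$
lies in a closed interval of length $3^{-l-2}<r/3$ of the construction of $Z$.
This interval contains a subinterval of length $3^{-l-4}\ge r/81$ on which
$\eta_{l+3}=1$, and $\cos(a_{l+3}rz_1)\ge\cos1$ for $z\in B_1$.
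\item[(c)] If $k>l$, then $|c_k(r)|\le C_N(2/3)^{k-l}$. Indeed,
$(x_2-r,x_2+r)$ meets at most three intervals of length $3^{-l}$ of the
construction, and each of them intersects $V_k$ in a set of measure
$2^{k-l-1}3^{-k}$.
\end{itemize}
Given a mean $m$, choose $l$ maximizing $m(\Delta_l)$, so that
$m(\Delta_l)\ge\kappa(m)/2$. By (a), (b) and (c),
\[
\int c_{l+3}\,dm\ge\Big(c_0-C_N\sum_{j>q}(2/3)^j\Big)m(\Delta_l)
\ge\frac{c_0}4\,\kappa(m),
\]
provided that $q$ is large enough, depending only on $N$. The functions
$\cos(a_kx_1)$ are orthogonal on $[0,T]$, where $T:=2\pi3^q$. Testing with
$\cos(a_{l+3}x_1)$ we obtain
\begin{equation}\label{f:line}
\int_0^T|\A_m(x)\cdot e_2|\,dx_1\ge\frac T2\int c_{l+3}\,dm
\ge\frac{Tc_0}{8}\,\kappa(m)\qquad\text{for every }x_2\in Z.
\end{equation}
This gives \eqref{f:lower} with $K:=[0,T]\times[0,1]^{N-1}$.

Keep $x_2\in Z$ fixed, and let $Y$ be the Borel set of those $x_1$ for which
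the sum in \eqref{f:series} tends to $0$ as $r\to0$. Each $c_k(r)$ vanishes for
small $r$, so $Y$ is invariant under the translation by $2\pi/a_k$ for every
$k$. Hence either $Y$ or its complement is Lebesgue negligible. The second
possibility is excluded by dominated convergence and by \eqref{f:line},
applied to the Dirac mass at $r$. Thus $Y$ is negligible. On the other hand, if
$(\rho_r*\A)(x)\cdot e_2$ converges, then its limit is $\hA(x)\cdot e_2$ by
\eqref{f:kernel} and Lemma~\ref{l:basic}(i), and $\hA\cdot e_2=0$ holds
$|Du|$-a.e.\ by Corollary~\ref{c:bdd}. So the limit exists $|Du|$-almost
nowhere. The same is true for the averages on balls, since their convergence
implies that of the mollifications.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:approx}]
By \eqref{f:lower}, (ii) implies (i). Assume (i). After multiplying by a cut-off
function equal to $1$ in $K+B_2$, we may suppose that $\A$ is bounded and has
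compact support. By Corollary~\ref{c:bdd}, the quantity in (ii) is
$\int_K|(\A_{m_n}-\hA)\cdot\theta_u|\,d|Du|$. Every subsequence of $(m_n)$ has a
further subsequence along which $\kappa(m_n)$ is summable. Along the latter the
integral tends to zero, by Theorem~\ref{t:conv} and dominated convergence.
\end{proof}

\section{The Gauss--Green formula}\label{s:GG}

For $\A\in\DM_\loc(\Omega)$ and a set $E\Subset\Omega$ of finite perimeter we
define, on $\partial^*E$,
\[
\alpha^\pm:=\hA\cdot\nu_E\pm\tfrac12j_{\A}.
\]
By \eqref{f:blow}, $j_{\A}$ is $\hh$-summable on $\partial^*E$. Hence so are
$\alpha^\pm$, if $\chi_E$ is admissible.

\begin{theorem}\label{t:GG}
Let $\A\in\DM_\loc(\Omega)$, let $u\in BV_\loc(\Omega)$, and let $E\Subset\Omega$
be a set of finite perimeter. Assume that $u$ and $\chi_E$ are admissible and
that
\begin{equation}\label{f:tail}
\Lambda_{\A}\big(|Du|\res E^1+|D\chi_E|\big)=0 .
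\end{equation}
Then
\begin{align}
\int_{E^1}u^*\,d\Div\A+\int_{E^1}\hA\cdot dDu
&=-\int_{\partial^*E}u^+\alpha^+\,d\hh,\label{f:GG1}\\
\int_{E^1\cup\partial^*E}u^*\,d\Div\A+\int_{E^1\cup\partial^*E}\hA\cdot dDu
&=-\int_{\partial^*E}u^-\alpha^-\,d\hh.\label{f:GG2}
\end{align}
If $u^\pm\alpha^\pm$ is not summable, the boundary integral stands for
$\lim_k\int_{\partial^*E}T_k(u^\pm)\,\alpha^\pm\,d\hh$, and the existence of this
limit is part of the conclusion.
\end{theorem}

\begin{remark}
If $\A$ is locally bounded, the hypotheses reduce to
$u^*\in L^1_\loc(\Omega,|\Div\A|)$. By Corollary~\ref{c:bdd} we then recover
\cite[Theorem~5.1]{CD}, with the pairing and the weak traces replaced by
pointwise products. For an arbitrary measure field and a locally bounded $u$,
Proposition~\ref{p:adm}(i) shows that all the hypotheses follow from the single
condition $M\A\in L^1_\loc(\Omega,|Du|+|D\chi_E|)$.
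\end{remark}

\begin{example}[Sharpness of the hypotheses]
In both cases below $u\equiv1$.

(a) Let $\A\in L^p_\loc$ be the field of Example~\ref{e:sharp}, and let
$E:=(-2,3)\times(0,1)$. The field vanishes near the vertical sides and is smooth
near the upper side, across which its flux is $1$. On the lower side $\hA=0$
almost everywhere. So $\chi_E$ is admissible and
$t\,|D\chi_E|(\{M\A>t\})$ is bounded, but the two sides of \eqref{f:GG1} are $0$
and $1$. Thus $o(1/t)$ cannot be replaced by $O(1/t)$ in \eqref{f:tail}.

(b) Let $\A(x):=\max\{x_N,0\}\,x/|x|^{N+1}$. Then $\Div\A$ is $\omega_{N-1}$
times the Dirac mass at the origin, and $M\A(x)\le C|x|^{1-N}$. Let
$r_k:=2^{-k^2}$ and $E:=B_1\setminus\bigcup_{k\ge1}B_{r_k/2}(-r_ke_N)$. For
$t_k:=C(r_k/2)^{1-N}$ we have $\{M\A>t_k\}\subset B_{r_k/2}$, and
$|D\chi_E|(B_{r_k/2})\le C_Nr_{k+1}^{N-1}$. Hence \eqref{f:tail} holds. Moreover
$\hA$ is bounded on $\partial^*E$. However, $E$ has no density at the origin,
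and the two sides of \eqref{f:GG1} are $0$ and $\omega_{N-1}$. So condition
\eqref{f:A1} for $\chi_E$ cannot be omitted.
\end{example}

\begin{proof}[Proof of Theorem~\ref{t:GG}]
Let $\mu:=\Div\A$. Since $\chi_E$ is admissible,
$|\mu|(\partial^eE\setminus J_{\chi_E})=0$. By Proposition~\ref{p:adm}(ii) it
follows that $|\mu|\res\partial^eE\ll\hh$, and then \eqref{f:blow} gives
\begin{equation}\label{f:mu}
\mu\res\partial^eE=j_{\A}\,\hh\res\partial^*E .
\end{equation}

\smallskip\noindent\textsl{Step 1: the truncated functions.}
Let $v:=u_k\chi_E$, extended by zero to $\R^N$. As $r\to0$, $\rho_r*v$ converges
to $0$ in $E^0$, to $u_k^*$ in $E^1\setminus(S_u\setminus J_u)$, and to $u_k^+/2$
at $\hh$-a.e.\ point of $\partial^*E$. By \eqref{f:A1} and \eqref{f:mu}, this
accounts for $|\mu|$-almost every point. By \eqref{f:prod} and \eqref{f:trunc},
$\hA\cdot\theta_v$ is $|Dv|$-summable and
$|Dv|\le|Du|\res E^1+k|D\chi_E|$.

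Choose $\varphi\in C_c^\infty(\Omega)$ with $0\le\varphi\le1$ and $\varphi=1$ near
$\overline E$, and apply Proposition~\ref{p:main} to $\varphi\A$ and $v$. The
right-hand side vanishes by \eqref{f:loc} and \eqref{f:tail}. Using
\eqref{f:prod} and \eqref{f:mu}, we get
\[
\int_{E^1}u_k^*\,d\mu+\frac12\int_{\partial^*E}u_k^+j_{\A}\,d\hh
+\int_{E^1}\hA\cdot dDu_k+\int_{\partial^*E}u_k^+\,\hA\cdot\nu_E\,d\hh=0,
\]
which is \eqref{f:GG1} for $u_k$. Moreover,
\[
\begin{split}
\int_{\partial^*E}u_k^*\,d\mu+\int_{\partial^*E}\hA\cdot dDu_k
&=\int_{\partial^*E}\Big[\frac{u_k^++u_k^-}2\,j_{\A}
+(u_k^+-u_k^-)\,\hA\cdot\nu_E\Big]d\hh\\
&=\int_{\partial^*E}(u_k^+\alpha^+-u_k^-\alpha^-)\,d\hh .
\end{split}
\]
Adding this identity to \eqref{f:GG1} we obtain \eqref{f:GG2} for $u_k$.

\smallskip\noindent\textsl{Step 2: passage to the limit.}
Since $u$ is admissible, \eqref{f:trunc} and dominated convergence show that
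the left-hand sides of \eqref{f:GG1} and \eqref{f:GG2} for $u_k$ converge to
those for $u$. Hence the right-hand sides converge as well. Finally
$u_k^\pm=T_k(u^\pm)$, so their limits are the Lebesgue integrals in
\eqref{f:GG1} and \eqref{f:GG2} whenever $u^\pm\alpha^\pm$ is summable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF}
E.~Acerbi and N.~Fusco,
\emph{Semicontinuity problems in the calculus of variations},
Arch. Rational Mech. Anal. \textbf{86} (1984), 125--145.

\bibitem{Ale}
A.~B.~Aleksandrov,
\emph{$A$-integrability of the boundary values of harmonic functions},
Math. Notes \textbf{30} (1981), 515--523.

\bibitem{ACM}
L.~Ambrosio, G.~Crippa and S.~Maniglia,
\emph{Traces and fine properties of a $BD$ class of vector fields and applications},
Ann. Fac. Sci. Toulouse Math. (6) \textbf{14} (2005), 527--561.

\bibitem{AFP}
L.~Ambrosio, N.~Fusco and D.~Pallara,
\emph{Functions of bounded variation and free discontinuity problems},
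Oxford University Press, 2000.

\bibitem{Anz}
G.~Anzellotti,
\emph{Pairings between measures and bounded functions and compensated compactness},
Ann. Mat. Pura Appl. (4) \textbf{135} (1983), 293--318.

\bibitem{Anz2}
G.~Anzellotti,
\emph{Traces of bounded vector fields and the divergence theorem},
unpublished preprint, 1983.

\bibitem{BF}
T.~Bedford and A.~M.~Fisher,
\emph{Analogues of the Lebesgue density theorem for fractal sets of reals and integers},
Proc. London Math. Soc. (3) \textbf{64} (1992), 95--124.

\bibitem{ChenFrid}
G.-Q.~Chen and H.~Frid,
\emph{Divergence-measure fields and hyperbolic conservation laws},
Arch. Ration. Mech. Anal. \textbf{147} (1999), 89--118.

\bibitem{CIT}
G.-Q.~Chen, C.~Irving and M.~Torres,
\emph{Extended divergence-measure fields, the Gauss--Green formula and Cauchy fluxes},
Arch. Ration. Mech. Anal. \textbf{249} (2025), Paper No.~79.

\bibitem{ChTo}
G.-Q.~Chen and M.~Torres,
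\emph{Divergence-measure fields, sets of finite perimeter, and conservation laws},
Arch. Ration. Mech. Anal. \textbf{175} (2005), 245--267.

\bibitem{ChToZi}
G.-Q.~Chen, M.~Torres and W.~P.~Ziemer,
\emph{Gauss--Green theorem for weakly differentiable vector fields, sets of finite perimeter, and balance laws},
Comm. Pure Appl. Math. \textbf{62} (2009), 242--304.

\bibitem{CCDM}
G.~E.~Comi, G.~Crasta, V.~De Cicco and A.~Malusa,
\emph{Representation formulas for pairings between divergence-measure fields and $BV$ functions},
J. Funct. Anal. \textbf{286} (2024); arXiv:2208.10812.

\bibitem{CDS}
G.~E.~Comi, V.~De Cicco and G.~Scilla,
\emph{Beyond $BV$: new pairings and Gauss--Green formulas for measure fields with divergence measure},
arXiv:2310.18730.

\bibitem{ComiPayne}
G.~E.~Comi and K.~R.~Payne,
\emph{On locally essentially bounded divergence measure fields and sets of locally finite perimeter},
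Adv. Calc. Var. \textbf{13} (2020), 179--217.

\bibitem{CD}
G.~Crasta and V.~De Cicco,
\emph{Anzellotti's pairing theory and the Gauss--Green theorem},
Adv. Math. \textbf{343} (2019), 935--970.

\bibitem{CDM}
G.~Crasta, V.~De Cicco and A.~Malusa,
\emph{Pairings between bounded divergence-measure vector fields and $BV$ functions},
Adv. Calc. Var. \textbf{15} (2022), 787--810.

\bibitem{CDM2}
G.~Crasta, V.~De Cicco and A.~Malusa,
\emph{On the divergence of the composition of irregular fields with $BV$ functions},
arXiv:2604.14033.

\bibitem{DMM}
M.~Degiovanni, A.~Marzocchi and A.~Musesti,
\emph{Cauchy fluxes associated with tensor fields having divergence measure},
Arch. Ration. Mech. Anal. \textbf{147} (1999), 197--223.

\bibitem{DP}
T.~De Pauw,
\emph{On $SBV$ dual},
Indiana Univ. Math. J. \textbf{47} (1998), 99--121.

\bibitem{IS}
C.~Irving and A.~Sharif,
\emph{Admissibility criteria for normal traces and Cauchy fluxes},
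arXiv:2605.30937.

\bibitem{Mak}
N.~G.~Makarov,
\emph{Probability methods in the theory of conformal mappings},
Leningrad Math. J. \textbf{1} (1990), 1--56.

\bibitem{MaPr}
O.~Maleva and D.~Preiss,
\emph{Directional upper derivatives and the chain rule formula for locally Lipschitz functions on Banach spaces},
Trans. Amer. Math. Soc. \textbf{368} (2016), 4685--4730.

\bibitem{MoPr}
P.~M\"orters and D.~Preiss,
\emph{Tangent measure distributions of fractal measures},
Math. Ann. \textbf{312} (1998), 53--93.

\bibitem{Schu}
F.~Schuricht,
\emph{A new mathematical foundation for contact interactions in continuum physics},
Arch. Ration. Mech. Anal. \textbf{184} (2007), 495--551.

\bibitem{Silh}
M.~\v{S}ilhav\'y,
\emph{Divergence measure fields and Cauchy's stress theorem},
Rend. Sem. Mat. Univ. Padova \textbf{113} (2005), 15--45.

\end{thebibliography}

\end{document}
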